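\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\hp}{\boxplus}
\newcommand{\hm}{\boxminus}
\newcommand{\ov}{\overline}
\newcommand{\asub}{\subseteq^*}

\begin{document}
\title[Characterization of quotient hyperfields]{Characterization of quotient hyperfields and classification of skew hyperfields with small sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hyperfield is a \emph{quotient} if it consists of the cosets of a multiplicative subgroup in a field. We prove that a hyperfield is a quotient if and only if it has an extension of degree at least $4$, and we give a similar criterion for skew hyperfields. We deduce that every infinite skew hyperfield with finite sums is the quotient of a skew field by a finite central subgroup. We then extend the Bowler--Su classification of stringent skew hyperfields to those in which the sums $a\hp b$ with $a\neq -b$ have bounded size. Finally, we construct a valued hyperfield in Krasner's sense which is not a quotient, answering a question of Linzi and Touchard.
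\end{abstract}

\maketitle

\section{Introduction}

Hyperfields go back to Krasner \cite{Kra57}, who used them to compute in a valued field up to a fixed relative error. They obey the laws of a field, but a sum $x\hp y$ is a set. They now serve as coefficients in tropical geometry \cite{Vir10} and in matroid theory \cite{BB19}. The main source of examples is the \emph{quotient} $K/G$ of a field $K$ by a subgroup $G$ of $K^\times$. In \cite{Kra83}, Krasner asked whether every hyperfield has this form, and Massouros \cite{Mas85} showed that the answer is no. This leaves the problem of saying which hyperfields are quotients.

In \cite{BJ21}, Baker and Jin studied this problem for finite hyperfields. Le and Lowen \cite{LL26} proved their conjecture that almost no finite hyperfield is a quotient. B{\l}aszkiewicz and Kowalski \cite{BK24} showed that no set of first-order axioms characterizes the quotients. Positive results are known for special classes. Connes and Consani \cite{CC11} treated extensions of the two-element Krasner hyperfield $\mathbb K$. Bowler and Su \cite{BS21} classified the \emph{stringent} skew hyperfields, in which $a\hp b$ has one element for all $a\neq -b$, and concluded that they are quotients of skew fields.

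We will give a criterion which applies to every skew hyperfield, and then ask how far the theorem of Bowler and Su extends.

\begin{defn}
Let $F$ be a skew hyperfield. An \textbf{$F$-space} is a commutative hypergroup $V$ with a map $F\times V\to V$ such that
\[
0x=0,\quad 1x=x,\quad (\lambda\mu)x=\lambda(\mu x),\quad \lambda(x\hp y)=\lambda x\hp\lambda y,\quad (\lambda\hp\mu)x=\lambda x\hp \mu x .
\]
Elements $x_1,\dots,x_n$ are \textbf{independent} if $0\in\lambda_1x_1\hp\cdots\hp\lambda_nx_n$ only when all $\lambda_i$ are $0$. The \textbf{dimension} of $V$ is the supremum of the sizes of independent sets.

A skew hyperfield $H$ is an \textbf{extension} of $F$, and $F$ is a \textbf{subhyperfield} of $H$, if $F\subseteq H$ and elements of $F$ have the same sums and products in $F$ as in $H$. The \textbf{degree} of the extension is the dimension of $H$ as an $F$-space.
\end{defn}

\begin{thm}\label{main}
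Let $F$ be a skew hyperfield.
\begin{enumerate}
\item $F$ is a quotient of a skew field if and only if there is an $F$-space of dimension at least $4$.
\item $F$ is a quotient of a field if and only if it has a commutative extension of degree at least $4$.
\item Every extension of $F$ of degree at least $4$ is the quotient of a skew field by a central subgroup.
\end{enumerate}
\end{thm}

So the hyperfields which are not quotients play the role of the non-Desarguesian planes: they are exactly the ones which do not fit into a space of higher dimension. For $F=\mathbb K$, the link with geometry is due to Prenowitz \cite{Pre43} and to Connes and Consani \cite{CC11}, who used Karzel's work on incidence groups \cite{Kar65}. The number $4$ in (3) cannot be lowered, because Hall's infinite cyclic planes \cite{Hal47} give non-Desarguesian extensions of $\mathbb K$ of degree $3$ (cf.\ \cite[Section 3]{CC11}).

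The criterion has strong intrinsic consequences. We will see in Theorem~\ref{bounded} that a skew hyperfield which is not a quotient is generated by two elements in an absolutely bounded number of steps. This gives the following.

\begin{thm}\label{small}
Let $H$ be a skew hyperfield.
\begin{enumerate}
\item If $H$ is infinite and every sum $x\hp y$ is finite, then $H\cong K/G$ for a skew field $K$ and a finite central subgroup $G$ of $K^\times$.
\item There is an absolute constant $C$ with the following property. If every sum has at most $k$ elements, where $k\geq2$ is a finite or infinite cardinal, and $|H|>k^C$, then $H\cong K/G$ with $G$ central and $|G|\leq k$.
\end{enumerate}
In both cases $K$ can be taken commutative if $H$ is, and finite if $H$ is.
\end{thm}

Thus, although almost no finite hyperfield is a quotient, all those with sufficiently small sums are. An analogous result for pseudocyclic association schemes, where multiplicities are available, is due to Muzychuk and Ponomarenko \cite{MP12}. We do not compute $C$, but Example~\ref{rows} shows that $C\geq2$.

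Theorem~\ref{small} does not cover the stringent case, where $a\hp-a$ may be infinite. The following class does.

\begin{defn}
A skew hyperfield is \textbf{$n$-stringent} if $|a\hp b|\leq n$ for all $a\neq-b$. It is \textbf{boundedly stringent} if this holds for some integer $n$. A relation $z\in x\hp y$ between nonzero elements is \textbf{proper} if $z\neq x$, $z\neq y$ and $x\neq -y$.
\end{defn}

Our classification uses the layerings of Bowler and Su (Definition~\ref{layering}) and one further explicit construction, the absorbing extension (Definition~\ref{absorbing}).

\begin{thm}\label{class}
A skew hyperfield $H$ is boundedly stringent if and only if one of the following holds, where $K$ is an infinite skew field and $G$ is a finite central subgroup of $K^\times$.
\begin{enumerate}
\item $H$ has only finitely many proper relations of the form $z\in1\hp x$.
\item $H$ is a layering of $K/G$.
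\item $H$ is a layering of an absorbing extension of $K/G$.
\end{enumerate}
\end{thm}

We do not subdivide type (1). It contains all finite hyperfields, and there are $2^{m^2/6+O(m)}$ of these of order $m$ \cite{LL26}.

There is a second natural way for sums to be small. In Krasner's \emph{valued hyperfields}, every sum is an ultrametric ball, whose relative radius is prescribed by a \emph{norm} $\rho$. Those of norm $\{0\}$ are stringent. Linzi \cite[Remark 4.12]{Lin25} asked whether every valued hyperfield is a quotient, and Linzi and Touchard \cite[Question 1]{LT25} asked whether every one comes from a valued field. The answer is yes when $\rho$ is the non-negative part of a convex subgroup \cite{LT25} and when the value group is $\mathbb Z$ \cite{Tol16,Lin26}. The general case is left open in \cite{Lin26}. Here the theorem of Bowler and Su does not extend.

\begin{thm}\label{valued}
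There is a valued hyperfield of cardinality $\aleph_1$ which is not the image of any field under a homomorphism. In particular, it is not a quotient of a field.
\end{thm}

The value group of our example has uncountable rank, and we do not decide the question for value groups of finite rank.

\subsection{Structure of the paper}
Section~\ref{sect.back} collects the background. In Section~\ref{sect.space} we introduce coordinates in $F$-spaces, and in Section~\ref{sect.ext} we lift the multiplication of an extension to these coordinates, which proves Theorem~\ref{main}. In Section~\ref{sect.small} we show that the resulting skew field is first-order definable and deduce Theorem~\ref{small}. Theorem~\ref{class} is proved in Section~\ref{sect.class} and Theorem~\ref{valued} in Section~\ref{sect.valued}.

\section{Background}\label{sect.back}

\begin{nota}
We write $S^\times$ for $S-\{0\}$ and $x\hm y$ for $x\hp -y$. Operations are extended to subsets by taking unions. We write $A\asub B$ if $A-B$ is finite, and $A=^*B$ if $A\asub B\asub A$. In proofs, `almost all' means `all but finitely many'.
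\end{nota}

\subsection{Skew hyperfields, quotients and layerings}

\begin{defn}
A \textbf{commutative hypergroup} is a set with a commutative and associative operation $\hp$, whose values are non-empty subsets, and an element $0$, subject to three axioms: $x\hp0=\{x\}$; each $x$ has a unique $-x$ with $0\in x\hp-x$; and $z\in x\hp y$ implies $x\in z\hm y$.

A \textbf{skew hyperfield} is a commutative hypergroup $H$ with a multiplication which makes $H^\times$ a group, has $0$ as an absorbing element, and distributes over $\hp$ on both sides. It is a \textbf{hyperfield} if $H^\times$ is abelian. A \textbf{homomorphism} is a multiplicative map $f$ which preserves $0$ and $1$ and satisfies $f(x\hp y)\subseteq f(x)\hp f(y)$.

If $K$ is a skew field and $G$ is a normal subgroup of $K^\times$, the \textbf{quotient} $K/G$ is the set of cosets $Gx$ with $x\in K$, where $Gx\hp Gy$ consists of the cosets contained in $Gx+Gy$. For a left vector space $W$ over $K$, the same rule makes $W/G$ a $K/G$-space.
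\end{defn}

Conjugation by a nonzero element is an automorphism of $H$. So the \textbf{prime subhyperfield}, the intersection of all subhyperfields of $H$, is invariant under conjugation.

\begin{rem}\label{assoc}
Suppose that a set has an involution $-$ fixing an element $0$, and an operation $\hp$ with non-empty values and neutral element $0$. Suppose that the relation $-z\in x\hp y$ is symmetric in $x,y,z$ and invariant under the involution. Then $-w\in(x\hp y)\hp z$ holds exactly when
\begin{equation}\label{four}
(x\hp y)\cap-(z\hp w)\neq\varnothing .
\end{equation}
So we have a commutative hypergroup as soon as \eqref{four} is symmetric in $x,y,z,w$. This is automatic when one of them is $0$.
\end{rem}

\begin{defn}\label{layering}\cite[Section 4]{BS21}
Let $F$ be a skew hyperfield and let $\psi\colon A\to\Gamma$ be a surjective homomorphism from a group to a totally ordered group, with kernel $F^\times$. Suppose that $A$ acts on $F$ by automorphisms through conjugation. The \textbf{layering} of $F$ is the skew hyperfield $A\cup\{0\}$ with the following sums. If $\psi(x)>\psi(y)$, then $x\hp y=\{x\}$. If $\psi(x)=\psi(y)$, then $x\hp y$ is $x(1\hp_Fx^{-1}y)$, together with all $z$ such that $\psi(z)<\psi(x)$ in the case $y=-x$.
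\end{defn}

\subsection{Projective spaces}

\begin{defn}
A \textbf{projective space} is a set of points and lines in which two distinct points lie on a unique line, every line has at least three points, and \textbf{Veblen's axiom} holds: for distinct points $a,b,c,d$, if the lines $ab$ and $cd$ meet, then so do $ac$ and $bd$.
\end{defn}

We use the Veblen--Young theorem and the fundamental theorem of projective geometry, both of which allow infinite dimension.

\begin{thm}\label{VY}\cite{FF00}
A projective space of dimension at least $3$ is isomorphic to the space $P(W)$ of one-dimensional subspaces of a left vector space $W$ over a skew field. Each of its collineations is induced by a semilinear bijection of $W$.
\end{thm}

\section{Every $F$-space of dimension at least four is a quotient}\label{sect.space}

We first prove a coordinatization lemma, in a form which will also serve in Section~\ref{sect.class}. It is close in spirit to the computation of the Tutte group of a projective space by Dress and Wenzel \cite{DW90}.

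\begin{lem}\label{coord}
Let a group $\Lambda$ act by automorphisms on a commutative hypergroup $V$, and let $X\subseteq V^\times$ be an invariant subset on which the action is free. Suppose that the orbits $[x]$ with $x\in X$ are the points of a projective space of dimension at least $3$, and that:
\begin{enumerate}
\item[(a)] if $[x]\neq[y]$ and $z\in x\hp y$, then $z\in X$ and $[z]$ is on the line through $[x]$ and $[y]$;
\item[(b)] if $[x],[y],[z]$ are distinct and collinear, then $z\in\lambda x\hp\mu y$ for exactly one pair $(\lambda,\mu)\in\Lambda^2$.
\end{enumerate}
Identify this space with $P(W)$, where $W$ is a vector space over a skew field $D$. Then there are a homomorphism $\chi\colon D^\times\to\Lambda$ and a map $\iota\colon W^\times\to X$ with $[\iota(w)]=Dw$ and $\iota(dw)=\chi(d)\iota(w)$, such that for independent $w,w'$:
\begin{enumerate}
\item $\iota(w+w')\in\iota(w)\hp\iota(w')$;
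\item if $z\in\iota(w)\hp\mu\iota(w')$ and $[z]\neq Dw,Dw'$, then $z=\iota(w+dw')$ for some $d$ with $\chi(d)=\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $X_w$ be the orbit corresponding to $Dw$. For independent $w,w'$, consider the pairs $(x,x')\in X_w\times X_{w'}$ for which $x\hp x'$ meets $X_{w+w'}$. By (b) they form one $\Lambda$-orbit. So they form the graph of an equivariant bijection $\tau_{w,w'}\colon X_w\to X_{w'}$, whose inverse is $\tau_{w',w}$.

Let $w_1,w_2,w_3$ be independent, write $\tau_{ij}$ for $\tau_{w_i,w_j}$, and let $x_1\in X_{w_1}$. Choose in turn
\[
x_2=\tau_{12}x_1,\quad u\in(x_1\hp x_2)\cap X_{w_1+w_2},\quad x_3=\tau_{w_1+w_2,w_3}u,\quad z\in(u\hp x_3)\cap X_{w_1+w_2+w_3}.
\]
By associativity, $z\in x_1\hp t$ for some $t\in x_2\hp x_3$. By (a), the point $[t]$ lies on the lines $[x_2][x_3]$ and $[x_1][z]$, so it is $D(w_2+w_3)$. Hence $x_3=\tau_{23}x_2$, and in the same way $x_3=\tau_{13}x_1$. Thus
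\begin{equation}\label{cocycle}
\tau_{23}\tau_{12}=\tau_{13}.
\end{equation}
This also holds when $w_1,w_2,w_3$ are only pairwise independent, since then $\tau_{ij}=\tau_{4j}\tau_{i4}$ for any $w_4$ outside their span.

Fix $w_0\neq0$ and $x_0\in X_{w_0}$. For $w\notin Dw_0$ put $\iota(w)=\tau_{w_0,w}x_0$. For $w\in D^\times w_0$ put $\iota(w)=\tau_{w',w}\iota(w')$, where $w'\notin Dw_0$. By \eqref{cocycle}, two independent choices of $w'$ give the same value, and hence all choices do. Again by \eqref{cocycle}, we have $\iota(w')=\tau_{w,w'}\iota(w)$ for all independent $w,w'$. If we take $x_1=\iota(w_1)$ in the configuration above, then $x_2=\iota(w_2)$ and $x_3=\iota(w_3)$, and so $u=\iota(w_1+w_2)$. This proves (1).

Write $\iota(dw)=\chi_w(d)\iota(w)$. Since $\tau_{dw,dw'}=\tau_{w,w'}$, we have $\chi_w=\chi_{w'}$ for independent $w,w'$. So $\chi=\chi_w$ does not depend on $w$, and therefore it is multiplicative. In (2) we may write $z=\nu\iota(w+dw')$ with $d\neq0$. Then $z\in\nu\iota(w)\hp\nu\chi(d)\iota(w')$, and (b) gives $\nu=1$ and $\chi(d)=\mu$.
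\end{proof}

\begin{thm}\label{space}
Let $V$ be an $F$-space of dimension at least $4$. Then there are a skew field $D$, a normal subgroup $G$ of $D^\times$, a vector space $W$ over $D$ of dimension at least $4$, and surjections $\chi\colon D\to F$ and $\iota\colon W\to V$ with $\iota(dw)=\chi(d)\iota(w)$, which induce isomorphisms $D/G\cong F$ and $W/G\cong V$.
\end{thm}

\begin{proof}
The axioms give $(-1)x=-x$, and $\lambda x\neq0$ for nonzero $\lambda$ and $x$. If $\lambda x=\mu x$ with $x\neq0$, then $0\in(\lambda\hm\mu)x$, so $\lambda=\mu$. Thus $F^\times$ acts freely on $V^\times$.

Let $[x]\neq[y]$. If $\lambda x\hp\mu y$ meets $\lambda'x\hp\mu'y$, where the coefficients are in $F$, then $0\in(\lambda\hm\lambda')x\hp(\mu\hm\mu')y$. So $\lambda=\lambda'$ and $\mu=\mu'$. We refer to this as uniqueness of coordinates.

Take the sets $Fx\hp Fy$ as lines. They are closed under sums and scalars. If $z\in\lambda x\hp\mu y$ with $\mu\neq0$, then $y\in Fx\hp Fz$, so $Fx\hp Fz=Fx\hp Fy$. Hence two points lie on a unique line. Any element of $x\hp y$ gives a third point on it.

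Suppose that the lines $[x][y]$ and $[z][w]$ through four distinct points meet. Then $0\in(\alpha x\hp\gamma z)\hp(\beta y\hp\delta w)$ with coefficients not all zero, so the lines $[x][z]$ and $[y][w]$ meet. We therefore have a projective space. Its dimension is at least $3$, since $V$ has four independent elements. So Lemma~\ref{coord} applies with $\Lambda=F^\times$ and $X=V^\times$.

Put $\chi(0)=0$, $\iota(0)=0$ and $G=\ker\chi$. By uniqueness of coordinates, part (2) of the lemma applies to every element of $\iota(w)\hp\mu\iota(w')$. So $\chi$ is surjective, $\iota$ is surjective with the $G$-orbits as its fibres, and
\begin{equation}\label{sum}
\iota(w)\hp\iota(w')=\iota(Gw+Gw')
\end{equation}
for independent $w,w'$. This is trivial if $w$ or $w'$ is $0$. If $Dw=Dw'\neq0$, choose $u\notin Dw$. The cases already proved give
\[
\iota(w)\hp\big(\iota(w')\hp\iota(u)\big)=\iota(Gw+Gw'+Gu)=\iota(Gw+Gw')\hp\iota(u).
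\]
Both sides of \eqref{sum} lie in $F\iota(w)$, and the sets $x\hp\iota(u)$ with $x\in F\iota(w)$ are pairwise disjoint. So \eqref{sum} holds in this case too. Applying it to $dw$ and $d'w$ gives $\chi(d)\hp\chi(d')=\chi(Gd+Gd')$.
\end{proof}

\section{Every extension of degree at least four is a quotient}\label{sect.ext}

In this section $H$ is a skew hyperfield of degree at least $4$ over some subhyperfield. Then it has degree at least $4$ over its prime subhyperfield $F$. We apply Theorem~\ref{space} to the $F$-space $H$, and we fix $e\in W$ with $\iota(e)=1$.

Let $\Sigma$ be the group of semilinear bijections $\alpha$ of $W$ for which there is $\bar\alpha\in H^\times$ with $\iota(\alpha w)=\bar\alpha\,\iota(w)$ for all $w$. It contains the scalars $D^\times$.

\begin{lem}\label{regular}
The homomorphism $\alpha\mapsto\bar\alpha$ from $\Sigma$ to $H^\times$ is surjective, with kernel $G$. The map $\alpha\mapsto\alpha e$ is a bijection from $\Sigma$ to $W^\times$.
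\end{lem}

\begin{proof}
Let $h\in H^\times$. As $hF=Fh$, left multiplication by $h$ is a collineation. By Theorem~\ref{VY} there is a semilinear bijection $\alpha$ with $\iota(\alpha w)=\nu(w)h\iota(w)$ for $w\neq0$, where $\nu(w)\in F^\times$. For independent $w,w'$, the element $\iota(\alpha w+\alpha w')$ lies both in $\nu(w)h\iota(w)\hp\nu(w')h\iota(w')$ and in $\nu(w+w')(h\iota(w)\hp h\iota(w'))$. By uniqueness of coordinates, $\nu$ is a constant $\chi(d)$. Then $d^{-1}\alpha$ lies in $\Sigma$ and maps to $h$.

If $\bar\alpha=1$, then $\alpha w\in Gw$ for every $w$, and additivity forces $\alpha$ to be a single scalar in $G$. The last assertion follows, because the fibres of $\iota$ are the $G$-orbits.
\end{proof}

\begin{lem}\label{oneplus}
If $\alpha\in\Sigma-D^\times$, then $1+\alpha\in\Sigma$.
\end{lem}

\begin{proof}
We have $\bar\alpha\notin F$, so $L_w=Dw+D\alpha w$ has dimension $2$ for every $w\neq0$. Choose $\beta\in\Sigma$ with $\beta e=e+\alpha e$. Then $\bar\beta\in1\hp\bar\alpha$. Multiplying on the right by $\iota(w)$ and using \eqref{sum}, we get $\beta w\in Gw+G\alpha w$. If $G$ is trivial we are done, so assume that $|D|\geq3$.

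The map $E=\beta-1-\alpha$ is additive, $Ee=0$, and $Ew\in L_w$. Call $w$ \emph{good} if $e,\alpha e,w,\alpha w$ are independent. For good $w$ we have
\[
Ew=E(w+e)\in L_w\cap L_{w+e}=0 .
\]
Nonzero multiples of good vectors are good. So it suffices to show that the good vectors span $W$.

Let $\Pi\supseteq L_e$ be a subspace of dimension $3$ with $\alpha\Pi\neq\Pi$. Every vector of $\Pi$ outside the two proper subspaces $L_e$ and $\Pi\cap\alpha^{-1}\Pi$ is good. Since $|D|\geq3$, the space $\Pi$ is not a union of three proper subspaces. So it is spanned by good vectors.

Now suppose that two different subspaces $\Pi,\Pi'\supseteq L_e$ of dimension $3$ are $\alpha$-invariant. Then so is $L_e$, and hence $\bar\alpha^2\in F\hp F\bar\alpha$. Multiplying on the right by $\iota(w)$ shows that every $L_w$ is invariant. For $w\in\Pi-L_e$, the intersection $L_w\cap L_e$ is then an invariant subspace of dimension $1$, which is impossible.

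So at most one such $\Pi$ is invariant. As $\dim W/L_e\geq2$, the others span $W$.
\end{proof}

\begin{thm}\label{ext}
We have $H\cong K/G$, where $K$ is a skew field which contains $D$ in its centre and $[K:D]\geq4$. If $H$ is commutative, then so is $K$.
\end{thm}

\begin{proof}
By Lemma~\ref{oneplus}, the set $K=\Sigma\cup\{0\}$ is a skew field of additive endomorphisms of $W$. By Lemma~\ref{regular}, the map $\alpha\mapsto\alpha e$ identifies $K$ with $W$ as a left vector space over $D$, and makes $\iota$ multiplicative. So $H\cong K/G$.

We finish with the Cartan--Brauer--Hua argument. Suppose that $a\in K^\times$ satisfies $aba^{-1}\in Db$ for all $b\in K$. For $b\notin D$, write $aba^{-1}=db$ and $a(1+b)a^{-1}=d'(1+b)$. Then $1+db=d'+d'b$, so $d=d'=1$. As $K-D$ generates $K$, the element $a$ is central. This applies to each $a\in D^\times$, since $D^\times$ is the preimage of the normal subgroup $F^\times$. If $H$ is commutative, it applies to each $a\in K^\times$.
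\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (3) is Theorem~\ref{ext}. For (1), use Theorem~\ref{space} in one direction and the $K/G$-space $K^4/G$ in the other. For (2), if $K$ is a field then $K(t)/G$ is an extension of $K/G$ of infinite degree. Conversely, a commutative extension of degree at least $4$ has the form $K/G$ with $K$ a field, and each of its subhyperfields is the quotient of its preimage, which is a subfield of $K$.
\end{proof}

\section{Skew hyperfields with small sums are quotients}\label{sect.small}

Let $H=K/G$ be as in Theorem~\ref{ext}, and write $\bar t$ for the image of $t\in K$. Our first aim is to recover $K$ from $H$ by first-order formulas. The language consists of multiplication, $0$, $1$, $-1$ and the relation $z\in x\hp y$.

Fix a set $P\subseteq K$ of five points, including $0$ and $1$, which are affinely independent over $D$. Put $c(t)=(\ov{t-p})_{p\in P}$.

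\begin{lem}\label{distance}
Let $s,t\in K$.
\begin{enumerate}
\item If $t,s,p,q$ are affinely independent, then $(\ov{t-p}\hp\ov{p-s})\cap(\ov{t-q}\hp\ov{q-s})=\{\ov{t-s}\}$.
\item If $P'\subseteq P$ has at least four points, then $\bigcap_{p\in P'}(\ov{t-p}\hp\ov{p-s})=\{\ov{t-s}\}$.
\item The map $c$ is a bijection from $K$ to
$\mathcal C=\{x\in H^P \mid x_q\in x_p\hp\ov{p-q}\text{ for all }p,q\in P\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Clearly $\ov{t-s}$ lies in all the sums in (1) and (2). In (1), a common element has a representative $g_1(t-p)+g_2(p-s)=g_3(t-q)+g_4(q-s)$ with $g_i\in G$. Comparing coefficients of $p$ gives $g_1=g_2$, as required.

In (2), if $t\neq s$ we can choose $p,q\in P'$ as in (1). If $t=s$, choose $p,q\in P'$ with $t-p$ and $t-q$ independent. A common element is then represented in $D(t-p)\cap D(t-q)=0$.

By (2), $c$ is injective, and its image lies in $\mathcal C$. Let $x\in\mathcal C$, and let $\xi_p\in K$ represent $x_p$. The span of the $\xi_p$ contains every difference $p-q$, so two of them, $\xi_p$ and $\xi_q$, are independent. We may choose these representatives so that $\xi_q=\xi_p+p-q$. Put $t=\xi_p+p=\xi_q+q$. Then $t,p,q$ span an affine plane, and $x_r=\ov{t-r}$ for $r=p,q$. By (1), the same holds for all $r\in P$ off this plane. This leaves at most one $r\in P$, for which it follows from (2).
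\end{proof}

\begin{prop}\label{sentence}
There is a first-order sentence $\sigma$ with the following properties. It holds in every extension of degree at least $4$. Every skew hyperfield $H$ satisfying it has the form $K/G$, where $K$ is a skew field definable in $H$, the group $G$ is central and has the same cardinality as some sum in $H$, and $K$ is commutative if $H$ is.
\end{prop}

\begin{proof}
Identify $K$ with $\mathcal C$, which is definable from the parameters $\ov{p-q}$. By Lemma~\ref{distance}(2), the map $\delta(t,s)=\ov{t-s}$ is definable. For $b\neq b'$, we claim that $u=(b'-b)t+b$ if and only if there are $h\in H^\times$ and $(f_p)_{p\in P}\in K^P$ with
\[
f_0=b,\quad f_1=b',\quad \delta(f_p,f_q)=h\delta(p,q),\quad \delta(u,f_p)=h\delta(t,p)\qquad\text{for all }p,q\in P.
\]
Put $a=b'-b$. In one direction take $h=\bar a$ and $f_p=ap+b$. In the other, we have $h=\bar a$, and $f_p-f_q=ag_{pq}(p-q)$ for $p\neq q$, with $g_{pq}\in G$ and $g_{10}=1$. Summing around triangles in $P$ shows that all $g_{pq}$ are equal. So $f_p=ap+b$. Then $c(a^{-1}(u-b))=c(t)$, which proves the claim.

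Taking $b=0$ defines the multiplication of $K$. Taking $(b,b')=(1,0)$ defines $t\mapsto1-t$, and hence also the addition. None of these formulas depends on $H$. Moreover, for $t\notin D$ the map $g\mapsto\ov{t+g}$ is a bijection from $G$ to $\bar t\hp1$.

Let $\sigma$ say that for some parameters the following hold: these formulas define a skew field $K$, which is commutative if $H$ is; the map $t\mapsto\delta(t,0)$ identifies $H$ with the quotient of $K$ by a central subgroup $G$; and there is $t$ for which $g\mapsto\ov{t+g}$ is injective on $G$.
\end{proof}

For $X\subseteq H$, put $X^{(0)}=X$. Let $X^{(i+1)}$ consist of $0$, $1$, $-1$ and the elements of $X^{(i)}$, together with their inverses, their pairwise products and all members of their pairwise sums. The union of the $X^{(i)}$ is a subhyperfield.

\begin{thm}\label{bounded}
There is an integer $N$ such that every skew hyperfield $H$ either satisfies $\sigma$, and so is a quotient, or equals $\{x,y\}^{(N)}$ for some $x,y\in H$.
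\end{thm}

\begin{proof}
Otherwise choose a counterexample $H_N$ for each $N$, and let $H$ be a non-principal ultraproduct of them. Then $H$ fails $\sigma$, and $H\neq\{x,y\}^{(N)}$ for all $x,y$ and $N$. By Proposition~\ref{sentence}, $H$ has degree at most $3$ over its prime subhyperfield $F$. Extending $1$ to a maximal independent set, we get $H=F\hp Fx\hp Fy$ for some $x,y$. So $H$ is the increasing union of the definable proper subsets $\{x,y\}^{(N)}$. This contradicts the $\aleph_1$-saturation of $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{small}]
If all sums are finite, then so is $\{x,y\}^{(N)}$. If all sums have at most $k$ elements and $|X^{(i)}|\leq m$ with $m\geq2$, then $|X^{(i+1)}|\leq3+2m+m^2+km^2\leq(km)^3$. So $|\{x,y\}^{(N)}|\leq k^C$ for a constant $C$ depending only on $N$. In both cases $H$ satisfies $\sigma$ by Theorem~\ref{bounded}, and Proposition~\ref{sentence} applies.
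\end{proof}

\begin{example}\label{rows}
Let $A$ be a cyclic group of odd order $m\geq3$, and let $H=(A\times A)\cup\{0\}$ with $-1=1$. For nonzero $x,y,z$, put $z\in x\hp y$ if one of
\[
x_iy_i=z_i^2,\qquad y_iz_i=x_i^2,\qquad z_ix_i=y_i^2
\]
holds for $i=1$ or $i=2$. Put $0\in x\hp y$ if $x=y$. Each sum of two nonzero elements contains a row and a column of $A\times A$, so any two such sums meet. By Remark~\ref{assoc}, $H$ is a hyperfield. It has $m^2+1$ elements, and its sums have at most $6m+1$.

As $H^\times$ is not cyclic, $H$ is not a quotient of a finite field. If $K$ is an infinite skew field and $G$ has finite index in $K^\times$, then $G-G=K$ \cite{BS92,Tur94}, whereas $1\hm1\neq H$. So $H$ is not a quotient, and we must have $C\geq2$ in Theorem~\ref{small}.
\end{example}

\begin{cor}
An infinite hyperfield with finite sums is strongly minimal if and only if it is isomorphic to $K/G$ with $K$ an algebraically closed field and $G$ finite.
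\end{cor}

\begin{proof}
An infinite field definable in a strongly minimal structure is algebraically closed \cite{Mac71}. Conversely, $t\mapsto t^{|G|}$ identifies $K/G$ with a structure on the set $K$ which is definable in the field $K$.
\end{proof}

It was conjectured in \cite[Section 4]{BK24} that a strongly minimal hyperfield is a field or has its addition definable from its multiplication. The examples with $G\neq1$ refute this, since no infinite field is definable in a pure abelian group \cite{HP87}.

\section{Classification of boundedly stringent skew hyperfields}\label{sect.class}

We begin with the construction in Theorem~\ref{class}(3). It combines the prime addition and the group extensions used in the theory of quadratic forms (cf.\ \cite{GM17}).

\begin{defn}\label{absorbing}
Let $Q$ be a skew hyperfield, and let $A$ be a group with $Q^\times$ as a normal subgroup. Suppose that conjugation by $A$ fixes $-1$ and preserves the proper relations of $Q$. For $x,y\in A$ put
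\[
x\hp y=\begin{cases}
A\cup\{0\}&\text{if }y=-x,\\
\{x,y\}\cup x(1\hp_Qx^{-1}y)&\text{if }x^{-1}y\in Q^\times-\{-1\},\\
\{x,y\}&\text{if }x^{-1}y\notin Q^\times.
\end{cases}
\]
If $1=-1$, we also allow the variant in which each $x$ is removed from $x\hp x$. In either case we call $A\cup\{0\}$ an \textbf{absorbing extension} of $Q$.
\end{defn}

\begin{lem}\label{absorbing.ok}
An absorbing extension is a skew hyperfield.
\end{lem}

\begin{proof}
Call a tuple in $A$ \emph{dependent} if some non-empty subtuple is a left translate of a tuple in $Q^\times$ whose sum in $Q$ contains $0$. In the first variant, $-z\in x\hp y$ holds exactly when $(x,y,z)$ is dependent. This relation is symmetric, and it is invariant under multiplication on both sides. By Remark~\ref{assoc}, it suffices to show that \eqref{four} holds exactly when $(x,y,z,w)$ is dependent.

Let $t\in x\hp y$ and $-t\in z\hp w$. If both relations are proper, the whole quadruple is a translate of one whose sum in $Q$ contains $0$. Otherwise $x=-y$, or $z=-w$, or $t\in\{x,y,-z,-w\}$, and some pair or triple is dependent.

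Conversely, let the quadruple be dependent. If this is witnessed by all four entries, then $Q$ supplies $t$. Otherwise some triple is dependent. By the symmetries of \eqref{four} we may assume that it is $(x,z,w)$, and then $t=x$ works.

In the second variant, \eqref{four} is unchanged when $x\neq y$ and $z\neq w$. If $x=y$, it holds in both variants, since $z\hp w$ contains $0$ or has at least two elements. The case $z=w$ is the same.
\end{proof}

Next we show that the proper relations come from a skew field.

\begin{prop}\label{proper}
Let $F$ be an $n$-stringent skew hyperfield with infinitely many proper relations $z\in1\hp x$. Then there is $Q=K/G$, with $K$ infinite and $G$ finite and central, such that $Q^\times$ is a normal subgroup of $F^\times$ with the same $-1$, and the proper relations of $F$ are exactly the left translates of those of $Q$.
\end{prop}

\begin{proof}
Let $V$ be an $|F|^+$-saturated elementary extension of $F$. It is $n$-stringent. For $\lambda\neq-\mu$ in $F$, the finite set $\lambda\hp\mu$ is the same in $V$ as in $F$.

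Call the orbits $[x]=F^\times x$ in $V^\times$ points. Call three distinct points collinear if they have representatives with $z\in x\hp y$. If $[x]\neq[y]$, then every $z\in x\hp y$ other than $x$ and $y$ gives a third point. Indeed, $z=\lambda x$ with $\lambda\neq1$ would give $y\in(\lambda\hm1)x\subseteq[x]$. We proceed in six steps.

\emph{Step 1: condition (b) of Lemma~\ref{coord} holds.} Let $0\in x\hp y\hp z$ and $0\in\lambda x\hp\mu y\hp\nu z$, where the three points are distinct. If $\lambda,\mu,\nu\in F^\times$ are not all equal, then after permuting and rescaling we have $\nu=1$ and $\lambda,\mu\neq1$. Then $0\in(1\hm\lambda)x\hp(1\hm\mu)y\subseteq[x]\hp[y]$, which is impossible.

\emph{Step 2: for $z\neq w$ in $V^\times$, only finitely many pairs $(x,y)$ with $x\neq-y$ satisfy $z,w\in x\hp y$.} Put $g=wz^{-1}$. Then $w\in gx\hp gy$, so $0\in(1\hm g)x\hp(1\hm g)y$. The set $1\hm g$ is finite and omits $0$, so $x=ry$ with $r\neq-1$ in a fixed finite set. For each $r$, the condition $z\in(r\hp1)y$ leaves finitely many $y$.

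\emph{Step 3: splitting a summand.} Let $T$ be the set of $\lambda\in F^\times$ which occur in a proper relation $1\in\lambda\hp\lambda'$ of $F$. It is infinite, since there are infinitely many such relations and each $\lambda$ allows only finitely many $\lambda'$. Given such a relation, and $z\in x\hp y$ with three distinct points, associativity gives
\begin{equation}\label{split}
t\in\lambda x\hp y\quad\text{with}\quad z\in\lambda'x\hp t .
\end{equation}
Here $t\neq y$ by Step 1, as $\lambda'\neq1$. Also $t\neq\lambda x$, as $(\lambda'\hp\lambda)x\subseteq[x]$. So $[t]\neq[x],[y]$. By Step 1, $[t]\neq[z]$, and different values of $\lambda$ give different points $[t]$.

\emph{Step 4: lines.} Let $[z]\neq[w]$ both be collinear with $[x]$ and $[y]$. We show that $[x],[z],[w]$ are collinear. It suffices to find $t$ with $z\in\nu x\hp t$ and $w\in\nu'x\hp t$ for some $\nu\neq\nu'$ in $F^\times$, since then $z\in(\nu\hm\nu')x\hp w$.

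Rescale so that $z\in x\hp y$ and $w\in\mu x\hp y$. If $\mu\neq1$, take $t=y$. If $\mu=1$, take $t$ as in \eqref{split}. Then $y\in t\hm\lambda x$, so $z\in\nu x\hp t$ and $w\in\nu'x\hp t$ with $\nu,\nu'\in1\hm\lambda$. There are infinitely many such $t$, so by Step 2 one of them has $\nu\neq\nu'$.

Define the line through two points to consist of them and all points collinear with them. By what we have shown, a line is determined by any two of its points.

\emph{Step 5: the projective space.} Let two different lines through $[u]$ contain further pairs of points $[x],[y]$ and $[z],[w]$. Rescale so that $u\in(x\hp y)\cap(z\hp w)$. Then there is $t\in(x\hm z)\cap(w\hm y)$. No three of $[x],[y],[z],[w]$ are collinear, so $[t]$ is a third point of both lines $[x][z]$ and $[y][w]$. This proves Veblen's axiom, whose other cases are trivial. It also shows that being equal or joined by a line with at least three points is an equivalence relation.

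Let $X$ be the union of the points equivalent to $[1]$. These points form a projective space, and condition (a) of Lemma~\ref{coord} holds. Every line has at most $|F|$ points, and hence so does every subspace of finite dimension. But $X$ contains every $x$ which occurs in a proper relation $z\in1\hp x$ of $V$, so $|X|>|F|$ by saturation. Thus the dimension is infinite, and Lemma~\ref{coord} gives $D$, $W$, $\chi$ and $\iota$.

\emph{Step 6: the relations of $F$.} Fix independent $w,w'\in W$ and put $x=\iota(w)$, $y=\iota(w')$ and $z=\iota(w+w')$. The elements $\iota(w+gw')$ with $g\in\ker\chi$ are distinct members of $x\hp y$, so $\ker\chi$ is finite. Since $y$ lies in both $\chi(-1)x\hp z$ and $-x\hp z$, we have $\chi(-1)=-1$.

Let $\lambda,\lambda'\in F^\times-\{1\}$ with $\lambda\neq-\lambda'$. We claim that $1\in\lambda\hp\lambda'$ if and only if $\lambda=\chi(d)$ and $\lambda'=\chi(1-d)$ for some $d\in D-\{0,1\}$. If $1\in\lambda\hp\lambda'$, take $t$ as in \eqref{split}. By Lemma~\ref{coord}(2), $t=\iota(dw+w')$ with $\chi(d)=\lambda$. Then $z\in\chi(1-d)x\hp t$, so $\chi(1-d)=\lambda'$ by Step 1. Conversely, such a $d$ gives $z\in\lambda'x\hp\iota(dw+w')\subseteq(\lambda'\hp\lambda)x\hp y$, so $1\in\lambda\hp\lambda'$ by Step 1.

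So the proper relations of $F$ are the left translates of those of $Q=D/\ker\chi$. In particular $Q$ is infinite, and it has the required form by Theorem~\ref{small}. For almost all $d$ the relation $1\in\chi(d)\hp_Q\chi(1-d)$ is proper. So $T$ is cofinite in $Q^\times$ and generates it. As $T$ is invariant under conjugation, $Q^\times$ is normal.
\end{proof}

The remaining relations are governed by the set $S=1\hm1$. Let $H$ be $n$-stringent and suppose that $S$ is infinite. Note that $S=-S$ and $aS=Sa=a\hm a$. Let
\[
M=\{x\in H\mid 1\hp x=\{1\}\}\subseteq S,\qquad U=\{a\in H^\times\mid aS=^*S\}.
\]
Call $a\in H^\times$ \emph{ordinary} unless $a=1=-1$.

\begin{lem}\label{compare}
Let $a\in H^\times$. If $a\in S$, then $aS\asub S$. If $a\notin S$ and $a$ is ordinary, then $|S-aM|\leq n^3$.
\end{lem}

\begin{proof}
We may assume that $a$ is ordinary. Choose $\eta\in\{1,-1\}$ with $a\neq-\eta$. Then $a\hp S$ is the union of the sets $t\hm\eta$ with $t\in a\hp\eta$, and $t=\eta$ occurs exactly when $a\in S$. If $a\in S$, we get $aS=a\hm a\subseteq a\hp S\asub S$. If $a\notin S$, we get $|a\hp S|\leq n^2$. Every $x\in S-aM$ lies in $y\hm a$ for some $y\neq a$ in $a\hp S$, which gives the bound.
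\end{proof}

So the sets $aS$ are totally preordered by $\asub$. The subgroup $U$ is normal, and $\Gamma=H^\times/U$ is a totally ordered group, where the projection $\psi$ satisfies $\psi(a)\leq\psi(b)$ exactly when $aS\asub bS$. Lemma~\ref{compare} has three immediate consequences.
\begin{enumerate}
\item[(i)] If $\psi(a)>1$, then $a\notin S$.
\item[(ii)] If $\psi(a)<1$, then $a\in S$ and $aS\asub M$. For the second assertion, apply the lemma to $a^{-1}$.
\item[(iii)] If some ordinary element of $U$ lies outside $S$, then $S\asub M$.
\end{enumerate}

\begin{lem}\label{islayering}
The set $F=U\cup\{0\}$, with sums $(a\hp b)\cap F$, is an $n$-stringent skew hyperfield, and $H$ is a layering of $F$.
\end{lem}

\begin{proof}
We first show that $\psi(x)<1$ implies $x\in M$. Suppose instead that $z\in1\hp x$ with $z\neq1$. Then $x\hm M\subseteq z\hm1\hm M=z\hm1$ is finite. As in Lemma~\ref{compare}, it follows that $x\hm m=\{x\}$ for almost all $m\in M$. In particular $M\asub xS$. Since $\psi(x)<1$, statement (iii) shows that $U-\{1\}\subseteq S$.

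\emph{Case 1: $U$ is infinite.} By (ii), we have $xu\in M$, and hence $x\hm xu=\{x\}$, for almost all $u\in U$. But for $u\neq1$ we have $x\in xuS$, so that $-xu\in x\hm xu$. This is a contradiction.

\emph{Case 2: $U$ is finite.} The set $S-xS$ is infinite, and by (i) and (ii) its elements $a$ satisfy $\psi(x)\leq\psi(a)\leq1$. So both inequalities are strict for some $a$. Then $aS\asub M\asub xS$, again a contradiction.

Thus $a\hp b=\{a\}$ whenever $\psi(a)>\psi(b)$. Now let $\psi(a)=\psi(b)$ and $c\in H^\times$. We have $c\in a\hp b$ exactly when $b\in c\hm a$. This never happens if $\psi(c)>\psi(a)$. If $\psi(c)<\psi(a)$, it happens exactly when $b=-a$. These are the sums of Definition~\ref{layering}. Finally, $F$ inherits associativity, since an element of \eqref{four} outside $F$, for $x,y,z,w\in U$, can be replaced by $0$. The other axioms are clear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}]
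It is clear from the definitions that all three types are boundedly stringent. Conversely, let $H$ be $n$-stringent and not of type (1). If $S$ is finite, then $H$ has type (2), with trivial $\Gamma$, by Theorem~\ref{small}. Otherwise $H$ is a layering of $F$ as in Lemma~\ref{islayering}. All proper relations $z\in1\hp x$ of $H$ lie in $F$, so $F$ has infinitely many of them.

If $S\cap F$ is finite, Theorem~\ref{small} applies to $F$, and $H$ has type (2). If $S$ contains every ordinary element of $U$, then $F$ has all relations which are not proper, except possibly $x\in x\hp x$ when $1=-1$. So $H$ has type (3) by Proposition~\ref{proper}.

In the remaining case, $S\asub M$ by (iii), and we can choose $n^3+1$ distinct elements $m_i\in S\cap U$. By Lemma~\ref{compare}, each ordinary $x\in U-S$ satisfies $m_i\in xS$ for some $i$, and so $x^{-1}\in Sm_i^{-1}$. As $Sm_i^{-1}=^*S\asub M$, almost all $x\in U$ satisfy $x\in M$ or $x^{-1}\in M$. For such $x$, the sum $1\hp x$ is $\{1\}$ or $\{x\}$. So $H$ has type (1), a contradiction.
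\end{proof}

\section{A valued hyperfield which is not a quotient of a field}\label{sect.valued}

In this section all multiplications are commutative, and value groups are written additively.

\begin{defn}\cite{Kra57,Lin25,Lin26}
Let $\Gamma$ be an ordered abelian group and let $\rho$ be a non-empty initial segment of $\Gamma_{\geq0}$. A \textbf{valued hyperfield} of norm $\rho$ is a hyperfield $H$ with a surjective homomorphism $v\colon H^\times\to\Gamma$, extended by $v(0)=\infty$, with the following property. Let $z\in x\hp y$, where $\gamma=\min(v(x),v(y))\neq\infty$. Then $v(z)\geq\gamma$, and
\[
z'\in x\hp y\iff v(u)-\gamma>\rho\text{ for all }u\in z\hm z'.
\]
\end{defn}

We build valued hyperfields from rings by a version of the correspondence with Deligne's triples \cite{Del84,Tol16}.

\begin{lem}\label{ring}
Let $v\colon A\to\Gamma$ be a surjective homomorphism from an abelian group, and let $R$ be a commutative local ring. Let $\theta\colon\{a\in A\mid v(a)\geq0\}\to R$ be multiplicative, surjective, and injective on $\ker v$. Suppose that $\theta(a)$ is a unit exactly when $v(a)=0$, and is zero exactly when $v(a)>\rho$. Put $\theta(0)=0$. Then $A\cup\{0\}$ is a valued hyperfield of norm $\rho$, with $0\hp0=\{0\}$ and otherwise
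\[
x\hp y=\{z\mid v(z)\geq v(c)\text{ and }\theta(z/c)=\theta(x/c)+\theta(y/c)\},\quad\text{where }v(c)=\min(v(x),v(y)).
\]
\end{lem}

\begin{proof}
The sums are non-empty, do not depend on $c$, and are compatible with multiplication. Multiplying by $\theta(c/c')$ shows that
\begin{equation}\label{theta}
\theta(z/c')=\theta(x/c')+\theta(y/c')\quad\text{if }z\in x\hp y\text{ and }v(c')\leq\min(v(x),v(y)).
\end{equation}
Let $-1$ be the element of $\ker v$ with image $-1$. Call a tuple $(x_i)$ \emph{null} if all its entries are $0$, or if $\sum_i\theta(x_i/c)=0$ for an entry $c$ of least value. A pair $(x,y)$ is null exactly when $y=-x$. Since $R$ is local, $-z\in x\hp y$ holds exactly when $(x,y,z)$ is null.

If \eqref{four} holds, then $(x,y,z,w)$ is null by \eqref{theta}. Conversely, let this tuple be null, with its least value attained, say, at $x$ or $y$. Then \eqref{theta} gives $-(z\hp w)\subseteq x\hp y$. So we have a hyperfield by Remark~\ref{assoc}.

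Finally let $z\in x\hp y$ and $u\in z\hm z'$. If $v(z')<v(c)$, then $z'\notin x\hp y$ and $v(u)=v(z')<v(c)$. Otherwise $\theta(u/c)=\theta(z/c)-\theta(z'/c)$, which vanishes exactly when $z'\in x\hp y$.
\end{proof}

Our ring will come from an extension of modules which fails to split only at stage $\omega_1$. The idea of such an obstruction is taken from the negative solution, by Fuchs and Salce, of Kaplansky's problem on quotients of valuation domains \cite{FS85}.

Let $p$ be a prime and $k=\ov{\mathbb F}_p$. Let $\Delta=\bigoplus_{\xi<\omega_1}\mathbb Q\gamma_\xi$, ordered by the sign of the last nonzero coefficient. Let $\Omega=k((\Delta))$ be the Hahn series field, with valuation $v$ and valuation ring $\mathcal O$. Hahn series fields over $k$ with divisible value group are algebraically closed. Put $t_\xi=t^{\gamma_\xi}$, let $L$ be the separable closure of $k(t_\xi\mid\xi<\omega_1)$ in $\Omega$, and let $O=L\cap\mathcal O$. We need three facts.
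\begin{enumerate}
\item[(L1)] Each element of $L$ has a nonzero coefficient at only finitely many of the monomials $t_\xi$. Indeed, it is algebraic over finitely many $t_\xi$, so its support lies in the span of finitely many $\gamma_\xi$.
\item[(L2)] The derivation $\partial=\partial/\partial t_0$ extends to $L$, by separability.
\item[(L3)] For each nonzero $s\in O$ there is $c\in O$ with $t_0\equiv c^{p^2}\pmod{s^{p^2}O}$. Indeed, we may take a root of the separable monic polynomial $X^{p^2}-s^{p^2}X-t_0$.
\end{enumerate}

The standard construction of an Aronszajn tree \cite[Chapter II, Section 5]{Kun80} gives injections $e_\nu\colon\nu\to k$ for $\nu<\omega_1$, such that $e_\mu$ and $e_\nu$ agree at almost all $\xi<\nu$ whenever $\nu<\mu$. Put $\sigma_\nu=\sum_{\xi<\nu}e_\nu(\xi)t_\xi\in\Omega$. Then $\sigma_\mu-\sigma_\nu\in L+t_\nu\mathcal O$ for $\nu<\mu$. So for $x\in L$, the coset $x\sigma_\nu+L+\mathcal O$ is the same for all $\nu$ with $xt_\nu\in\mathcal O$, and this includes all large $\nu$. Define the $O$-module
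\[
E=\{(x,z+\mathcal O)\in L\times\Omega/\mathcal O\mid z\in x\sigma_\nu+L+\mathcal O\text{ for all large }\nu\}.
\]
The first projection $\pi\colon E\to L$ is surjective. Its kernel is the image of the map $j\colon L\to E$ given by $j(f)=(0,f+\mathcal O)$, and $\ker j=O$.

\begin{lem}\label{nonsplit}
The map $\pi$ has no $O$-linear section.
\end{lem}

\begin{proof}
Suppose that a section sends $t_\nu^{-1}$ to $(t_\nu^{-1},z_\nu+\mathcal O)$. Then $t_\nu z_\nu\in\sigma_\nu+L+t_\nu\mathcal O$, and $t_\mu z_\mu\equiv t_\nu z_\nu\pmod{t_\nu\mathcal O}$ for $\nu<\mu$. So the coefficient $g(\xi)$ of $t_\xi$ in $t_\nu z_\nu$ is the same for all $\nu>\xi$. By (L1), $g$ agrees with $e_\nu$ at almost all $\xi<\nu$. As $k$ is countable, $g$ takes some value infinitely often below some $\nu<\omega_1$. This contradicts the injectivity of $e_\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{valued}]
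Define a ring and a group by
\begin{align*}
R&=\{(r,e)\in O\times E\mid\pi e=\partial r\},&(r,e)(r',e')&=(rr',re'+r'e),\\
A&=\{(m,f,e)\in\mathbb Z\times L^\times\times E\mid\pi e=\partial f/f\},&(m,f,e)(m',f',e')&=(m+m',ff',e+e').
\end{align*}
The ring $R$ is local, since $(r,e)$ is a unit exactly when $r$ is. Order $\Gamma=\mathbb Z\times v(L^\times)$ lexicographically, put $v(m,f,e)=(m,v(f))$, and let $\rho=\{\gamma\mid0\leq\gamma<(1,0)\}$. On elements of non-negative value put
\[
\theta(m,f,e)=\begin{cases}(f,fe)&\text{if }m=0,\\(0,j(f))&\text{if }m=1,\\0&\text{if }m\geq2.\end{cases}
\]
This map is multiplicative, and its image contains all elements $(0,e)$ of $R$. Given $(r,e)\in R$ with $r\neq0$, choose $e'$ with $\pi e'=\partial r/r$. Then $e-re'=j(f)$ for some $f\in L$, and $(r,e)=\theta(0,r,e'+j(f/r))$. So $\theta$ is surjective. The other hypotheses of Lemma~\ref{ring} are immediate. We obtain a valued hyperfield $H=A\cup\{0\}$ of cardinality $\aleph_1$.

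Suppose that $\varphi\colon K\to H$ is a surjective homomorphism from a field, of any characteristic. Then $v\varphi$ is a valuation on $K$. Let $O_K$ be its ring. By \eqref{theta} with $c'=1$, the map $\theta\varphi\colon O_K\to R$ is a surjective ring homomorphism. Write $\theta\varphi(a)=(\bar a,Da)$. Then $a\mapsto\bar a$ is a surjective ring homomorphism onto $O$, and $D\colon O_K\to E$ is a derivation with $\pi Da=\partial\bar a$.

Let $\mathfrak p$ and $\mathfrak q$ be the ideals of $O_K$ on which the first coordinate of the value is at least $1$ and at least $2$, respectively. Then $\mathfrak p$ is the kernel of $a\mapsto\bar a$, so $p\in\mathfrak p$. Also $\mathfrak p^2\subseteq\mathfrak q$. For $a\in O_K-\mathfrak p$ we have $a\mathfrak p=\mathfrak p$ and $a\mathfrak q=\mathfrak q$. In particular, such an $a$ divides $b$ whenever $\bar a$ divides $\bar b$. The derivation $D$ vanishes on $\mathfrak q$. It also vanishes on the subring generated by $p$-th powers, since $pE=0$.

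Choose $Y\in O_K$ with $\bar Y=t_0$. For each nonzero $s\in O$, choose $c$ as in (L3), choose lifts $S,C\in O_K$ of $s,c$, and put
\[
Z_s=(Y-C^{p^2})/S^p\in O_K .
\]
Then $\pi DZ_s=\partial\big((t_0-c^{p^2})/s^p\big)=s^{-p}$.

Let $s'=sr$ with $0\neq r\in O$, and let $c',S',C'$ be the choices made for $s'$. Then $S'=ST$ with $\bar T=r$. Since $(c'-c)^{p^2}\in s^{p^2}O$, we also have $C'=C+SB$ with $B\in O_K$. So $C'^{\,p}\equiv C^p+S^pB^p\pmod{\mathfrak p}$, and hence
\[
C'^{\,p^2}\equiv(C^p+S^pB^p)^p\pmod{\mathfrak q}.
\]
It follows that
\[
Z_s-T^pZ_{s'}=(C'^{\,p^2}-C^{p^2})/S^p\in\mathbb Z[C^p,S^p,B^p]+\mathfrak q .
\]
Applying $D$ gives $DZ_s=r^pDZ_{s'}$. So the maps $s^{-p}O\to E$ given by $as^{-p}\mapsto aDZ_s$ are compatible. Their union is an $O$-linear section of $\pi$, contradicting Lemma~\ref{nonsplit}.
\end{proof}

\end{document}
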